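\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Ccut}{\C_{\mathrm{cut}}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Env}{Env}
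\DeclareMathOperator{\Conf}{Conf}

\begin{document}
\title{The Kontsevich--Segal Domain of Wightman Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontsevich and Segal proposed that the natural domain of $k$-point vacuum expectation values is the space $\cV_k$ of configurations lying on an allowable totally real graph in complexified Minkowski space. Taking graphs of bounded slope, we prove for every $k$ and in every dimension that $\cV_k$ is a single-sheeted, polynomially convex domain of holomorphy, and that it is the exact domain of existence of a solution of the linear Wightman axioms. We deduce that the allowable metrics form the largest open set of constant complex metrics to which these axioms permit Wick rotation. We also show that for $k\geq 6$ the envelope of holomorphy of the permuted extended tube is strictly smaller than $\cV_k$.
\end{abstract}
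\maketitle
\tableofcontents

\section{Introduction}

Positivity of energy allows the vacuum expectation values of a quantum field theory to be continued to complex points of space-time. How far they can be continued is a question as old as the Wightman axioms. The functorial axioms of \cite{KS} suggest a geometric answer, which is the subject of this paper.

Fix $n,k\geq 2$. Let $E:=\R^n\subset\C^n$ be Euclidean space, let $q(z):=z\cdot z$ be the standard complex quadratic form, and regard Minkowski space as $\mathbb M:=\R^{n-1}\times i\R$. The \emph{forward tube} $\cT_k\subset(\C^n)^k$ consists of the $(z_1,\dots,z_k)$ whose differences $z_{j+1}-z_j$ lie in
\begin{equation}
\{(w',w_n)\in\C^{n-1}\times\C \;:\; \Re w_n>|\Im w'|\}.
\end{equation}
The \emph{permuted extended tube} $\cU_k$ is the union of the images of $\cT_k$ under $O_n(\C)\times S_k$. By a \emph{linear Wightman function} we mean a holomorphic function on $\cU_k$ which is invariant under this group and under translations, and which is bounded on $\cT_k$ by a polynomial in $|z|$ and $\operatorname{dist}(z,\partial\cT_k)^{-1}$. Its boundary value on $\mathbb M^k$ is a tempered distribution satisfying the linear Wightman axioms: Poincar\'e invariance, the spectrum condition and local commutativity \cite{Jost,SW}.

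For $k\geq3$, $\cU_k$ is not a domain of holomorphy. We write $\Env(\cU_k)$ for the image of its envelope of holomorphy in $(\C^n)^k$. K\"all\'en and Wightman \cite{KW} solved the continuation problem for $k=3$, and Zhou \cite{Zhou} proved in four dimensions that a single extended tube is a domain of holomorphy. To our knowledge the envelope of $\cU_k$ has not been determined for any $k\geq4$.

The approach of \cite{KS} is to complexify the metric. A complex quadratic form on a real vector space is \emph{allowable} if in some real coordinates it reads
\begin{equation}\label{eq:allowable}
g=\sum_j e^{i\theta_j}y_j^2\qquad\text{with}\qquad \Theta(g):=\sum_j|\theta_j|<\pi .
\end{equation}
A field theory is required to be holomorphic in the allowable metric and invariant under diffeomorphisms. Its amplitudes are then constant along deformations generated by \emph{complex} vector fields. Wedeen \cite{Wedeen} used this complexified Moser argument to show that the amplitudes of a volume-dependent theory live on the half-plane of total volumes. For flat metrics with $k$ marked points, the same argument leads to the following space.

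\begin{definition}\label{def:V}
An \emph{allowable graph} is a submanifold $M_F:=\{x+iF(x):x\in E\}$ on whose tangent spaces $q$ is allowable, where $F:E\to E$ is smooth with bounded derivative. The \emph{Kontsevich--Segal domain} $\cV_k\subset(\C^n)^k$ is the set of $k$-tuples of distinct points lying on a common allowable graph.
\end{definition}

In \cite[\S5]{KS} the candidate is a manifold spread over this set, a quotient of the space of pairs $(M,z)$ in which $(M,z)$ and $(M',z)$ are identified if $M$ can be deformed to $M'$ through graphs containing $z$. Kontsevich and Segal conjecture that it is the largest manifold to which vacuum expectation values extend. They show that it contains $\cU_k$, and they leave open whether it is a domain of holomorphy. They impose no condition on $F$ at infinity; boundedness of the derivative is our convention. Requiring compact support gives the same domain (Lemma \ref{lem:cutoff}). Our main result is the following.

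\begin{maintheorem}\label{thm:A}
For all $n,k\geq2$:
\begin{enumerate}
\item The space of allowable graphs through a given $z\in\cV_k$ is path connected. Thus the manifold of \cite{KS} is single-sheeted.
\item $\cV_k$ is polynomially convex. In particular it is a domain of holomorphy, and $\Env(\cU_k)\subset\cV_k$.
\item There is a linear Wightman function whose domain of existence is exactly $\cV_k$.
\end{enumerate}
\end{maintheorem}

The inequality in (\ref{eq:allowable}) was originally motivated by a lower bound for the envelope. Let $\Conf_k(E)$ be the space of $k$-tuples of distinct points of $E$. Write a nondegenerate complex quadratic form on $E$ as $g=L^*q$ with $L\in GL_n(\C)$, and call $g$ \emph{accessible} if $L(\Conf_k(E))\subset\Env(\cU_k)$ for every $k$. This does not depend on the choice of $L$.

\begin{theorem}[\cite{KS} Proposition 2.3]\label{thm:KS}
Every allowable metric is accessible.
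\end{theorem}

The evidence given in \cite{KS} that the inequality cannot be relaxed is of a different kind, namely the partition functions of abelian gauge fields on tori. We show that the inequality is already forced by the geometry of $\cU_k$.

\begin{maintheorem}\label{thm:B}
The interior of the set of accessible metrics is exactly the set of allowable metrics. The same holds if $\Env(\cU_k)$ is replaced by $\cV_k$ in the definition of accessibility.
\end{maintheorem}

These results make it tempting to expect that $\cV_k$ is the envelope of $\cU_k$. This is false.

\begin{maintheorem}\label{thm:C}
For all $n\geq2$ and $k\geq6$ we have $\Env(\cU_k)\neq\cV_k$. In fact there is a linear Wightman function which is bounded on $\cU_k$ and extends meromorphically to $\cV_k$ with a pole.
\end{maintheorem}

Thus the linear axioms never force continuation beyond $\cV_k$, and for $k\geq 6$ they do not force continuation to all of it. Theorem \ref{thm:C} remains true if graphs of unbounded slope are admitted, since this can only enlarge $\cV_k$. Hilbert space positivity plays no role in this paper, and we do not claim that our functions come from a field theory. What Theorem \ref{thm:C} shows is that a proof of the conjecture for Wightman theories would have to use more than the linear axioms. We do not decide whether $\Env(\cU_k)=\cV_k$ for $3\leq k\leq5$.

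The idea behind Theorem \ref{thm:A} is that every loop of compactly supported allowable graphs bounds a canonical disc of them, swept out by the solutions of a nonlinear Riemann--Hilbert problem. For curves in $\C$ such results go back to \cite{Shn,For}, and they underlie S{\l}odkowski's extension theorem for holomorphic motions \cite{Slo}. In higher dimension there is a perturbation theory \cite{Glo}, but global solvability fails in general; see Donaldson's study \cite{Don} of the analogous problem for K\"ahler metrics. We show that allowability removes the obstructions. The passage to the quotient $\cV_k$ is in the spirit of the minimum principle used in \cite{Zhou}, with a diffeomorphism group in place of the Lorentz group.

The paper is organized as follows. Section \ref{sec:graphs} develops the geometry of allowable graphs, and Section \ref{sec:RH} solves the Riemann--Hilbert problem. In Section \ref{sec:domain} we prove Theorems \ref{thm:A} and \ref{thm:B}. In Section \ref{sec:envelope} we prove Theorem \ref{thm:C} by studying a complex null hexagon. The appendix states the results from complex analysis and invariant theory that we quote.

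\section{Allowable Graphs}\label{sec:graphs}

Throughout, $\Delta$ is the open unit disc, $\omega_\zeta$ is harmonic measure on $\partial\Delta$ seen from $\zeta\in\Delta$, and $\Ccut:=\C\setminus(-\infty,0]$. Powers and arguments on $\Ccut$ are principal. The polynomial hull of a compact set $K$ is denoted $\widehat K$. An open set is \emph{polynomially convex} if it contains the hull of each of its compact subsets.

\subsection{Preliminaries on Allowable Metrics}

If $g$ is allowable, the angles $\theta_j$ lie in an interval of length at most $\Theta(g)$ containing $0$. Hence for every real vector $v\neq0$,
\begin{equation}\label{eq:sector}
|\arg g(v)|\leq\Theta(g),\qquad \cos\big(\tfrac12\Theta(g)\big)\sum_j y_j(v)^2\leq|g(v)|\leq\sum_j y_j(v)^2 .
\end{equation}
For any $g$ with $\det g\in\Ccut$, the volume element $\sqrt{\det g}\,dx$ defines a complex linear Hodge operator $*_g$. For a constant complex $p$-form $\alpha$ we define $h_g(\alpha)\in\C$ by $\bar\alpha\wedge *_g\alpha=h_g(\alpha)\,dx$. It is holomorphic in $g$.

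\begin{proposition}[\cite{KS} Theorem 2.2 and Proposition 2.5]\label{prop:KS}
A form $g$ is allowable if and only if $\det g\in\Ccut$ and $\Re h_g(\alpha)>0$ for all nonzero $p$-forms $\alpha$ and all $p$. The restriction of an allowable form to a subspace is allowable.
\end{proposition}

In the coordinates (\ref{eq:allowable}), $h_g$ is diagonal and its entries have arguments $\frac12\sum\pm\theta_j$. Therefore
\begin{equation}\label{eq:Theta}
\Theta(g)=2\max_{\alpha\neq0}|\arg h_g(\alpha)| .
\end{equation}
In particular $\Theta$ is continuous on the open set of allowable forms.

\begin{lemma}\label{lem:cut}
Let $Q\subset\C$ be compact and disjoint from $(-\infty,0)$. Then so is $\widehat Q$. If $f$ is a bounded holomorphic function on $\Delta$ whose cluster values at all but at most one boundary point lie in $Q$, then $f(\Delta)\subset\widehat Q$, and either $f\equiv0$ or $f(\Delta)\subset\Ccut$.
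\end{lemma}
\begin{proof}
The ray lies in the unbounded component of $\C\setminus Q$, which is the complement of $\widehat Q$. The Phragm\'en--Lindel\"of principle, applied to polynomials in $f$, gives $f(\Delta)\subset\widehat Q$. The last claim follows from the open mapping theorem.
\end{proof}

\begin{lemma}\label{lem:max}
Let $g_\zeta$ be a family of quadratic forms, continuous on $\overline\Delta$, holomorphic on $\Delta$ and allowable on $\partial\Delta$. Then $g_\zeta$ is allowable for $\zeta\in\Delta$, and $\Theta(g_\zeta)\leq\int\Theta(g_u)\,d\omega_\zeta(u)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:cut}, $\det g_\zeta\in\Ccut$ on $\overline\Delta$. So each $h_{g_\zeta}(\alpha)$ is holomorphic in $\zeta$. Its real part is positive on $\partial\Delta$ and hence on $\Delta$, and its argument is harmonic. Apply Proposition \ref{prop:KS} and (\ref{eq:Theta}).
\end{proof}

\subsection{Allowable Slopes}

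A real $n$-plane in $\C^n$ on which $q$ is allowable contains no nonzero imaginary vector. It is therefore the graph $(1+iA)E$ of a real matrix $A$. Set
\begin{equation}
g_A(v):=q(v+iAv)=|v|^2-|Av|^2+2i\,v\cdot Av ,
\end{equation}
and let $\cA$ be the open set of $A$ for which $g_A$ is allowable. Since $\det g_A=\det(1+iA)^2$, the graph of $A\in\cA$ is totally real. On $\cA$ we consider the continuous functions
\begin{equation}
\Theta(A):=\Theta(g_A),\qquad \kappa(A):=\max_{v\neq0}\frac{|v+iAv|^2}{|g_A(v)|}.
\end{equation}

\begin{lemma}\label{lem:compact}
For $A\in\cA$ we have $\|A\|\leq\max(1,\tan\frac12\Theta(A))$. For $c<\pi$ and $C<\infty$, the set $\{A\in\cA:\Theta(A)\leq c,\ \kappa(A)\leq C\}$ is compact.
\end{lemma}
\begin{proof}
Suppose $|v|=1$ and $|Av|=\lambda>1$. Then $g_A(v)$ has real part $1-\lambda^2$ and imaginary part at most $2\lambda$ in modulus, so $2\arctan\lambda\leq|\arg g_A(v)|\leq\Theta(A)$. This proves the first claim. On the given set, $|g_A(v)|$ is therefore uniformly comparable to $|v|^2$. By (\ref{eq:sector}) the diagonalizing coordinates $(y_j)$ stay in a compact subset of $GL_n(\R)$, and we can pass to limits in (\ref{eq:allowable}).
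\end{proof}

For a constant $(p,0)$-form $\beta$ on $\C^n$, let $*\beta$ be its Hodge dual with respect to $q$ and the standard holomorphic volume form. For any real matrix $A$, define $H_A(\beta)$ by pulling back to $E$:
\begin{equation}
(1+iA)^*(\bar\beta\wedge *\beta)=H_A(\beta)\,dx .
\end{equation}
Taking the direct sum over $p$, we regard $\Re H_A$ as a Hermitian form. Its coefficients are affine functions of the minors of $A$.

\begin{proposition}\label{prop:star}
\leavevmode
\begin{enumerate}
\item If $A\in\cA$, then $tA\in\cA$ for $0\leq t\leq1$.
\item $A\in\cA$ if and only if $\Re H_A$ is positive definite.
\item If $\Re H_{tA}\geq0$ for $0\leq t\leq1$, then $tA\in\cA$ for $0\leq t<1$. This applies in particular to every $A\in\overline{\cA}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For $0<t<1$ we have
\begin{equation}
g_{tA}(v)=t\,g_A(v)+(1-t)\big(|v|^2+t|Av|^2\big).
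\end{equation}
The orthogonal sum of $tg_A$ and a positive definite real form is allowable on $E\oplus E$, and $g_{tA}$ is the restriction of such a sum to the diagonal.

(2) If $\Re\det(1+iA)>0$, then $\det(1+iA)=\sqrt{\det g_A}$ and $H_A(\beta)=h_{g_A}((1+iA)^*\beta)$, so the claim is Proposition \ref{prop:KS}. If $A\in\cA$, this inequality holds by (1) and continuity in $t$. If $\Re H_A>0$, it is the case $p=0$.

(3) The determinant of $\Re H_{tA}$ is a polynomial in $t$ which is nonzero at $t=0$. So $\Re H_{tA}$ is positive definite for all but finitely many $t\in[0,1]$. Now use (2) and (1).
\end{proof}

\begin{example}\label{ex:rank one}
A matrix $A=bc^T$ of rank one lies in $\cA$ if $|b\wedge c|<1$. To see this, split off a Euclidean summand to reduce to $n=2$, and choose orthonormal coordinates in which $Av=v_2\,(\beta,a)$ with $|\beta|=|b\wedge c|$. Then $\sqrt{\det g_A}=1+ia$, which settles the degrees $p=0,2$ in Proposition \ref{prop:KS}. A complex symmetric matrix has positive definite real part if and only if its inverse does, so the degree $p=1$ follows from
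\begin{equation}
\Re\frac{g_A(v)}{1+ia}=\frac{(v_1+a\beta v_2)^2}{1+a^2}+(1-\beta^2)v_2^2 .
\end{equation}
\end{example}

\subsection{First Properties of the Domain}

Let $\cC$ be the set of compactly supported smooth maps $F:E\to E$ with $DF(E)\subset\cA$. It is open in $C_c^\infty(E,E)$, and by Proposition \ref{prop:star} it is star-shaped about $0$. For a configuration $z=(z_1,\dots,z_k)$ we write $z\subset M_F$ if every $z_j$ lies on $M_F$.

\begin{lemma}\label{lem:cutoff}
Every allowable graph containing $z$ is joined to some $M_F$ with $F\in\cC$ by a $C^\infty_{\mathrm{loc}}$-continuous path of allowable graphs containing $z$.
\end{lemma}
\begin{proof}
Let $z\subset M_G$, and let $\chi\in C_c^\infty(E)$ equal $1$ at the points $\Re z_j$. For $t\leq1$ close to $1$, the graph of $G+(t^{-1}-1)\chi G$ is allowable. Let $G_t$ be $t$ times this map. Its graph contains $z$, and for $t<1$ Proposition \ref{prop:star}(3) shows that $DG_t$ takes values in a compact set $K\subset\cA$. Fix such a $t$.

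For any $\varepsilon>0$ there is a compactly supported $\chi':E\to[0,1]$, equal to $1$ on a given ball, with $(1+|x|)|\nabla\chi'|\leq\varepsilon$; take a slowly varying function of $\log|x|$. Since $G_t$ grows at most linearly, the derivative of $(1-s+s\chi')G_t$ is within $O(\varepsilon)$ of the compact set $[0,1]K\subset\cA$ for all $s\in[0,1]$. For small $\varepsilon$ this completes the path.
\end{proof}

\begin{lemma}\label{lem:acausal}
If $F\in\cC$ and $z,z'$ are distinct points of $M_F$, then $q(z-z')\in\Ccut$.
\end{lemma}
\begin{proof}
Let $B$ be a real antisymmetric matrix with $\|B\|\leq1$, and let $A\in\cA$. If $v=-BAv$, then $v\cdot Av=0$ and $|v|\leq|Av|$. So $g_A(v)\leq0$, which forces $v=0$. Hence $\mathrm{id}+BF$ is a local diffeomorphism of $E$. It is proper, so it is a diffeomorphism.

Write $z-z'=x+iy$, where $x\neq0$. If $q(x+iy)\leq0$, then $x\perp y$ and $|x|\leq|y|$. The matrix $B:=(yx^T-xy^T)/|y|^2$ then has norm at most $1$ and satisfies $x+By=0$. This contradicts the injectivity of $\mathrm{id}+BF$.
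\end{proof}

\begin{construction}\label{con:correct}
Let $z$ be a configuration with distinct real parts. Fix $\chi\in C_c^\infty(E)$ with $\chi(0)=1$ whose support contains none of the points $\Re(z_i-z_j)$, $i\neq j$. For $F\in\cC$ set
\begin{equation}
F^z:=F+\sum_j\big(\Im z_j-F(\Re z_j)\big)\,\chi(\,\cdot-\Re z_j).
\end{equation}
Then $z\subset M_{F^z}$. Suppose $DF$ takes values in a compact set $K\subset\cA$. Then $F^z\in\cC$ as soon as the \emph{errors} $|\Im z_j-F(\Re z_j)|$ are smaller than a constant depending only on $K$ and $\chi$. In particular, if $z\subset M_F$, then $z'\mapsto F^{z'}$ is a smooth map from a neighborhood of $z$ to $\cC$. We call it a \emph{local section}.
\end{construction}

\begin{proposition}\label{prop:basic}
The set $\cV_k$ is open, connected, and invariant under translations and $O_n(\C)\times S_k$. It is preserved by $x+iy\mapsto x+ity$ for $0\leq t\leq1$, and it contains $\cU_k$. On $\cV_k$ we have $q(z_i-z_j)\in\Ccut$ for $i\neq j$.
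\end{proposition}
\begin{proof}
By Lemma \ref{lem:cutoff}, every point of $\cV_k$ lies on some $M_F$ with $F\in\cC$. Local sections give openness, and Lemma \ref{lem:acausal} gives the last claim. Scaling $F$ retracts $\cV_k$ onto the connected space $\Conf_k(E)$.

Let $\Lambda\in O_n(\C)$. The tangent planes of $\Lambda M_F$ are allowable, so the derivative of $x\mapsto\Re\Lambda(x+iF(x))$ ranges over a compact set of invertible matrices. By Hadamard's theorem this map is a diffeomorphism, and $\Lambda M_F$ is an allowable graph. The other invariances are clear.

It remains to see that $\cT_k\subset\cV_k$. For $z\in\cT_k$, the last coordinates $t_j$ of the $\Re z_j$ increase with $j$. There is a smooth $f:\R\to E$, constant near $\pm\infty$, with $f(t_j)=\Im z_j$ and such that the projection of $f'$ to $\R^{n-1}$ has norm less than $1$. By Example \ref{ex:rank one}, the graph of $x\mapsto f(x_n)$ is allowable.
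\end{proof}

\section{The Riemann--Hilbert Problem}\label{sec:RH}

\subsection{Filling a Loop of Graphs}

A \emph{smooth loop} in $\cC$ is a family $(F_u)_{u\in\partial\Delta}$ in $\cC$ which is smooth and compactly supported as a map $\partial\Delta\times E\to E$. Fix $0<\alpha<1$, and let $\mathbb A$ be the Banach space of $C^{1,\alpha}$ maps $\overline\Delta\to\C^n$ that are holomorphic on $\Delta$. Given a smooth loop, set
\begin{equation}
\cN:=\{\varphi\in\mathbb A\;:\;\varphi(u)\in M_{F_u}\text{ for all }u\in\partial\Delta\}.
\end{equation}
For $F\in\cC$ we write $\Theta(F)$ and $\kappa(F)$ for the maxima of $\Theta(DF(x))$ and $\kappa(DF(x))$ over $x\in E$.

\begin{theorem}\label{thm:RH}
Every smooth loop in $\cC$ extends to a continuous family $(F_\zeta)_{\zeta\in\overline\Delta}$ in $\cC$ such that $\varphi\mapsto\varphi(\zeta)$ is a bijection $\cN\to M_{F_\zeta}$ for every $\zeta\in\overline\Delta$. For $\zeta\in\Delta$,
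\begin{equation}\label{eq:bounds}
\Theta(F_\zeta)\leq\int\Theta(F_u)\,d\omega_\zeta(u),\qquad\kappa(F_\zeta)\leq\max_{u\in\partial\Delta}\kappa(F_u).
\end{equation}
\end{theorem}

We call this family the \emph{filling} of the loop.

\begin{proof}
\emph{Step 1: a bound on the solutions.} Choose $R$ so that every $F_u$ is supported in $[-R,R]^n$ and bounded by $R$. Let $S\subset\C$ be the square $[-R,R]+i[-R,R]$. The boundary values of each coordinate of $\varphi\in\cN$ lie in the union of $S$ and a real interval containing $0$. This union is polynomially convex, so by the open mapping theorem the coordinate either takes values in $S$ or is a real constant outside $S$. In the second case $\varphi$ is real on $\partial\Delta$, hence constant. Thus
\begin{equation}\label{eq:C0}
\text{either }\varphi(\overline\Delta)\subset S^n,\text{ or $\varphi$ is a constant in }E\setminus[-R,R]^n .
\end{equation}
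All these constants do belong to $\cN$.

\emph{Step 2: uniformly bounded sequences in $\cN$ have convergent subsequences.} Let
\begin{equation}
Y:=\{(\theta,z)\in\R\times\C^n:z\in M_{F_{e^{i\theta}}}\},
\end{equation}
a closed totally real submanifold of $\C^{n+1}$. For $\varphi\in\cN$, the map $w\mapsto(w,\varphi(e^{iw}))$ is holomorphic on the upper half-plane with boundary on $Y$. By Proposition \ref{prop:elliptic} it suffices to bound the first derivatives.

Suppose that $\varphi_\nu\in\cN$ is uniformly bounded and $c_\nu:=\max|\varphi_\nu'|\to\infty$. Let the maximum be attained at $r_\nu e^{i\theta_\nu}$, where we may assume $\theta_\nu\to\theta$. By the Cauchy estimates, $c_\nu(1-r_\nu)$ is bounded. On the closed upper half-plane set
\begin{equation}
\psi_\nu(w):=\varphi_\nu\big(e^{i(\theta_\nu+w/c_\nu)}\big).
\end{equation}
Then $|\psi_\nu'|\leq1$, and $|\psi_\nu'|\to1$ along the bounded sequence $ic_\nu\log(1/r_\nu)$. Apply Proposition \ref{prop:elliptic} to $w\mapsto(\theta_\nu+w/c_\nu,\psi_\nu(w))$. A subsequence of $\psi_\nu$ converges to a bounded nonconstant holomorphic map $\psi$ with $\psi(\R)\subset M:=M_{F_{e^{i\theta}}}$.

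Fix $w$ in the upper half-plane, and let $p$ be the point of $M$ with $\Re p=\Re\psi(w)$. By Lemmas \ref{lem:acausal} and \ref{lem:cut}, the function $q(\psi-p)$ takes no negative values. Its value at $w$ is $-|\Im(\psi(w)-p)|^2$, so $\psi(w)=p$. Thus $\psi$ maps into the totally real manifold $M$ and is constant, a contradiction.

\emph{Step 3: nonzero solutions of the linearized problem vanish nowhere.} Let $\varphi\in\cN$ and $A_u:=DF_u(\Re\varphi(u))\in\cA$. Let $v\in\mathbb A$ be a nonzero solution of
\begin{equation}\label{eq:linear}
\Im v(u)=A_u\Re v(u),\qquad u\in\partial\Delta .
\end{equation}
We claim that
\begin{equation}\label{eq:nonvanishing}
q(v(\zeta))\in\Ccut\quad\text{for all }\zeta\in\overline\Delta .
\end{equation}
On $\partial\Delta$ we have $q(v(u))=g_{A_u}(\Re v(u))$. By (\ref{eq:sector}) this lies in a closed sector $|\arg|\leq c<\pi$ and vanishes only where $v$ does. So $q(v)\not\equiv0$, and by Lemma \ref{lem:cut} it maps $\Delta$ into the same sector without its vertex.

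It remains to exclude $v(u)=0$ for $u\in\partial\Delta$. Choose $\gamma>\frac12$ with $\gamma c<\frac\pi2$. Then $\Re\big(q(v)^\gamma\big)$ is a positive harmonic function. By Harnack's inequality its value at $ru$ is at least a positive multiple of $1-r$. If $v(u)=0$, this value would be $O((1-r)^{2\gamma})$, since $v$ is Lipschitz. This proves (\ref{eq:nonvanishing}). In particular $\Re v$ has no zeros on $\overline\Delta$.

\emph{Step 4: the space of solutions.} The set $\cN$ is the zero set of the smooth map $\mathbb A\to C^{1,\alpha}(\partial\Delta,E)$ sending $\varphi$ to $u\mapsto\Im\varphi(u)-F_u(\Re\varphi(u))$. Its derivative at $\varphi\in\cN$ is $v\mapsto\Im((1-iA_u)v)$. For $0\leq t\leq1$ consider
\begin{equation}
\mathbb A\to C^{1,\alpha}(\partial\Delta,E)\oplus E,\qquad v\mapsto\big(\Im((1-itA_u)v),\ \Re v(0)\big).
\end{equation}
Since $tA_u\in\cA$, the matrices $1-itA_u$ are invertible. By Proposition \ref{prop:fredholm} these operators are Fredholm, and the one with $t=0$ is an isomorphism. The one with $t=1$ therefore has index $0$. It is injective by Step 3, so it is an isomorphism. Thus $\cN$ is a smooth $n$-manifold, and $T_\varphi\cN$ is the space of solutions of (\ref{eq:linear}).

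For $\zeta\in\overline\Delta$, let $e_\zeta:\cN\to E$ send $\varphi$ to $\Re\varphi(\zeta)$. It is a local diffeomorphism by Step 3 and proper by Steps 1 and 2, so it is a covering map. By (\ref{eq:C0}), a point outside $[-R,R]^n$ has exactly one preimage. Hence $e_\zeta$ is a diffeomorphism. Define
\begin{equation}
F_\zeta(x):=\Im\varphi(\zeta),\qquad\varphi=e_\zeta^{-1}(x).
\end{equation}
This map is smooth, is supported in $[-R,R]^n$, and depends continuously on $\zeta$ together with all its derivatives. On $\partial\Delta$ we recover the given loop.

\emph{Step 5: allowability.} Fix $\varphi\in\cN$. The map $v\mapsto v(\zeta)$ identifies $T_\varphi\cN$ with the tangent plane of $M_{F_\zeta}$ at $\varphi(\zeta)$. The forms $v\mapsto q(v(\zeta))$ on the fixed real vector space $T_\varphi\cN$ satisfy the hypotheses of Lemma \ref{lem:max}. This shows that $F_\zeta\in\cC$ and gives the first bound in (\ref{eq:bounds}). The second bound is the maximum principle for $v/\sqrt{q(v)}$, which by (\ref{eq:nonvanishing}) is continuous on $\overline\Delta$ and holomorphic on $\Delta$.
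\end{proof}

\subsection{Prescribing Points}

We will build loops from local sections, joining consecutive pieces by passing through $0\in\cC$ on short arcs. The next proposition shows that these arcs have little effect. Its constants do not depend on how fast the loop moves.

\begin{proposition}\label{prop:pin}
Let $\cF\subset\cC$ be compact, with supports in a fixed ball.
\begin{enumerate}
\item There is a compact $K\subset\cA$ containing $DF_\zeta(E)$ for every filling $(F_\zeta)$ of a smooth loop in $\cF$ and every $\zeta$.
\item For all $b,\eta>0$ there is $\varepsilon>0$ with the following property. Let $(F_\zeta)$ be such a filling, let $z\in\mathbb A$ be bounded by $b$, and let $\zeta\in\Delta$. If $z(u)\in M_{F_u}$ for all $u$ outside a set of $\omega_\zeta$-measure at most $\varepsilon$, then
\begin{equation}
|\Im z(\zeta)-F_\zeta(\Re z(\zeta))|<\eta .
\end{equation}
\end{enumerate}
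\end{proposition}
\begin{proof}
The first claim follows from (\ref{eq:bounds}) and Lemma \ref{lem:compact}.

For the second, let $\varphi\in\cN$ be the solution with $\Re\varphi(\zeta)=\Re z(\zeta)$. By (\ref{eq:C0}), $\varphi$ and $z$ are bounded by a constant $b'$ depending only on $\cF$ and $b$. The function $f:=q(\varphi-z)$ is bounded by $4b'^2$, and $f(\zeta)=-r^2$, where $r$ is the quantity to be estimated. Outside the exceptional set, the boundary values of $f$ lie in the compact set
\begin{equation}
Q:=\{q(p-p')\;:\;F\in\cF,\ p,p'\in M_F,\ |p|,|p'|\leq b'\}.
\end{equation}
By Lemmas \ref{lem:acausal} and \ref{lem:cut}, $\widehat Q$ is disjoint from $I:=[-4b'^2,-\eta^2]$. So there are finitely many polynomials, bounded by $\frac12$ on $Q$, such that at each point of $I$ one of them has modulus greater than $1$. Let $C\geq1$ bound them all on the disc of radius $4b'^2$. For each of these polynomials $P$, subharmonicity gives
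\begin{equation}
\log|P(f(\zeta))|\leq-(1-\varepsilon)\log2+\varepsilon\log C .
\end{equation}
For small $\varepsilon$ this is negative. Then $f(\zeta)\notin I$, so $r<\eta$.
\end{proof}

\section{The Kontsevich--Segal Domain}\label{sec:domain}

The three parts of Theorem \ref{thm:A} are Theorems \ref{thm:connected}, \ref{thm:convex} and \ref{thm:existence}.

\subsection{Single-Sheetedness}

\begin{theorem}\label{thm:connected}
For $z\in\cV_k$, the set $\{F\in\cC:z\subset M_F\}$ is path connected. So is the space of all allowable graphs containing $z$.
\end{theorem}
\begin{proof}
Let $F^+$ and $F^-$ be two elements of the first set. Let $\sigma:\partial\Delta\to[0,1]$ be smooth, equal to $0$ near $\pm1$, and equal to $1$ outside two short arcs around $\pm1$. Define a smooth loop by $F_u:=\sigma(u)F^\pm$ for $\pm\Im u\geq0$. It lies in the compact set $[0,1]F^+\cup[0,1]F^-$, which does not depend on $\sigma$.

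As the arcs shrink, their harmonic measure seen from $is$ tends to $0$ uniformly in $s\in(-1,1)$. Apply Proposition \ref{prop:pin} to the constant discs $z_j$. For short enough arcs, Construction \ref{con:correct} gives a continuous path $s\mapsto(F_{is})^z$ in $\cC$, defined for $s\in[-1,1]$. Its graphs contain $z$, and its endpoints are $F^\pm$. The second claim follows from Lemma \ref{lem:cutoff}.
\end{proof}

This gives the analogue, for correlation functions, of the total volume theorem of \cite{Wedeen}. Let $\mathcal E$ be the set of smooth maps $\phi:E\to\C^n$ which agree with the inclusion outside a compact set and for which $\phi^*q$ is allowable. It is open in an affine space over $C_c^\infty(E,\C^n)$.

\begin{definition}
A \emph{covariant correlator} is a function $Z:\mathcal E\times\Conf_k(E)\to\C$ which is $C^1$ in $\phi$ with complex linear differential, and which satisfies $Z(\phi\circ f,a)=Z(\phi,f(a))$ for every compactly supported diffeomorphism $f$ of $E$.
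\end{definition}

\begin{corollary}\label{cor:covariant}
The covariant correlators are exactly the functions $Z(\phi,a)=W(\phi(a))$ with $W$ holomorphic on $\cV_k$.
\end{corollary}
\begin{proof}
For $\phi\in\mathcal E$, the map $\Re\phi$ is a proper local diffeomorphism, hence a diffeomorphism. So $\phi=(\mathrm{id}+iF)\circ\Re\phi$ with $F\in\cC$. In particular every holomorphic $W$ defines a covariant correlator.

For the converse we use the complexified Moser argument of \cite{KS,Wedeen}. A variation of $\phi$ that vanishes at $a$ has the form $D\phi\cdot\xi$, where $\xi$ is a compactly supported complex vector field vanishing at $a$. The differential of $Z$ annihilates it when $\xi$ is real, and hence for all $\xi$. By Theorem \ref{thm:connected} and the openness of $\cC$, any two $F\in\cC$ with $z\subset M_F$ are joined by a polygonal path of such maps. So $W(z):=Z(\mathrm{id}+iF,\Re z)$ is independent of $F$, and $Z(\phi,a)=W(\phi(a))$. Adding to $\phi$ complex multiples of bump functions at the points $a_j$ shows that $W$ is holomorphic.
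\end{proof}

\subsection{Polynomial Convexity}

\begin{theorem}\label{thm:convex}
$\cV_k$ is polynomially convex. Consequently it is a domain of holomorphy and contains $\Env(\cU_k)$.
\end{theorem}
\begin{proof}
Let $K\subset\cV_k$ be compact and $z^0\in\widehat K$. The hull of a compact subset of $\Ccut$ lies in $\Ccut$, so $q(z^0_i-z^0_j)\in\Ccut$ for $i\neq j$. Thus the points $z^0_j$ have distinct real parts.

Cover $K$ by finitely many open balls $B_l$ whose closures carry local sections $z\mapsto F_l^z$. The set
\begin{equation}
\cF:=\bigcup_l\{tF_l^z\;:\;0\leq t\leq1,\ z\in\overline{B_l}\}
\end{equation}
is compact in $\cC$. Let $\varepsilon>0$. By Proposition \ref{prop:poletsky} there is a holomorphic disc $z(\zeta)$ with $z(0)=z^0$, bounded independently of $\varepsilon$, whose boundary lies in $\bigcup B_l$ outside a set of measure less than $\varepsilon$. Choose finitely many disjoint closed arcs of total measure greater than $1-\varepsilon$, each of which is mapped into a single ball. Choose a smooth $\sigma:\partial\Delta\to[0,1]$ supported in their interiors and equal to $1$ on a set of measure greater than $1-\varepsilon$.

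Set $F_u:=\sigma(u)F_l^{z(u)}$ on an arc assigned to $B_l$, and $F_u:=0$ off the arcs. This is a smooth loop in $\cF$, and $z(u)\subset M_{F_u}$ wherever $\sigma(u)=1$. Let $F_0$ be the center of its filling. By Proposition \ref{prop:pin}, $DF_0$ takes values in a compact subset of $\cA$ independent of $\varepsilon$, while the errors $|\Im z_j^0-F_0(\Re z_j^0)|$ tend to $0$ with $\varepsilon$. For small $\varepsilon$, Construction \ref{con:correct} gives $(F_0)^{z^0}\in\cC$. Hence $z^0\in\cV_k$.

A polynomially convex domain is holomorphically convex, so it is a domain of holomorphy. The inclusion $\cU_k\subset\cV_k$ therefore extends to a map from the envelope of $\cU_k$ to $\cV_k$.
\end{proof}

We will also need a quantitative version. For $z\in\cV_k$ set
\begin{equation}
\vartheta(z):=\inf\{\Theta(F)\;:\;F\in\cC,\ z\subset M_F\}\in[0,\pi).
\end{equation}

\begin{proposition}\label{prop:psh}
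The function $\vartheta$ is plurisubharmonic on $\cV_k$.
\end{proposition}
\begin{proof}
Local sections show that $\vartheta$ is upper semicontinuous. Let $z:\overline\Delta\to\cV_k$ be an affine disc, and let $m>\vartheta\circ z$ be a continuous function on $\partial\Delta$. Using local sections, divide $\partial\Delta$ into finitely many closed arcs, each carrying a smooth family $F_u\in\cC$ with $z(u)\subset M_{F_u}$ and $\Theta(F_u)<m(u)$. Multiply by a cutoff $\sigma$ that vanishes near the division points and equals $1$ outside a set of measure $\varepsilon$. This gives a smooth loop in a compact set independent of $\varepsilon$, and (\ref{eq:bounds}) gives
\begin{equation}
\Theta(F_0)\leq\int m\,d\omega_0+\pi\varepsilon .
\end{equation}
By Proposition \ref{prop:pin}, as $\varepsilon\to0$ the correction $(F_0)^{z(0)}$ eventually lies in $\cC$, and it changes $\Theta(F_0)$ by an amount tending to $0$. Thus $\vartheta(z(0))\leq\int m\,d\omega_0$ for all such $m$. This is the sub-mean value inequality.
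\end{proof}

\subsection{A Wightman Function with Natural Domain $\cV_k$}

\begin{theorem}\label{thm:existence}
There is a linear Wightman function whose domain of existence is $\cV_k$.
\end{theorem}
\begin{proof}
By translation invariance we may work in $X:=\{z:\sum z_j=0\}$, with the polynomially convex domain $V:=\cV_k\cap X$. Let $G:=O_n(\C)\times S_k$. Its maximal compact subgroup $G_c:=O_n(\R)\times S_k$ acts unitarily on $X$. Let $s=(s_1,\dots,s_m)$ generate the algebra of $G$-invariant polynomials on $X$.

We first claim that $V$ is a union of fibers of $s$. Let $z\in V$ and $s(z')=s(z)$. By Proposition \ref{prop:HM} there is a one-parameter subgroup $\lambda$ of $G$ such that $z'':=\lim_{t\to0}\lambda(t)z$ exists and lies in $\overline{Gz'}$. The point $z''$ is the center of a holomorphic disc with boundary in $Gz\subset V$, so $z''\in V$. As $V$ is open and invariant, $z'\in V$.

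Let $\delta$ be the distance to $X\setminus V$. The function
\begin{equation}
\rho(z):=\log(2+|z|^2)+\max(0,-\log\delta(z))
\end{equation}
is plurisubharmonic and $G_c$-invariant on $V$. For $b\in\partial V$, the zero set of $s-s(b)$ is disjoint from $V$. Proposition \ref{prop:loj} then gives $|s-s(b)|\geq c_b\,e^{-N_0\rho}$ on $V$, with $c_b>0$ and with $N_0$ independent of $b$. Apply Proposition \ref{prop:skoda} with a large multiple of $\rho$ as weight. We obtain $N$, independent of $b$, and holomorphic functions $f_j$ on $V$ with
\begin{equation}\label{eq:bezout}
\sum_j(s_j-s_j(b))f_j=1,\qquad\int_V|f_j|^2e^{-N\rho}<\infty .
\end{equation}
Averaging over $G_c$ preserves both conditions. It makes the $f_j$ invariant under $G_c$, and hence under $G$ by analytic continuation.

Let $\mathcal H$ be the Hilbert space of $G$-invariant holomorphic functions in $L^2(V,e^{-N\rho})$. By (\ref{eq:bezout}), along any sequence in $V$ converging to a boundary point, some element of $\mathcal H$ is unbounded. By the Banach--Steinhaus theorem, the elements that are bounded along it form a meager set. For each rational ball $B$ meeting $\partial V$ and each component of $B\cap V$, choose such a sequence in that component. By Baire's theorem some $W\in\mathcal H$ is unbounded along all of these countably many sequences. Then $W$ cannot be continued across any part of $\partial V$.

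Finally, the mean value inequality gives $|W|\leq Ce^{N'\rho}$ for some $C$ and $N'$. On $\cT_k\cap X$ we have $\delta\geq\operatorname{dist}(\cdot,\partial\cT_k)$. So the translation invariant extension of $W$ restricts to a linear Wightman function on $\cU_k$.
\end{proof}

\subsection{Sharpness of Allowability}

Let $\mathcal B$ be the set of real matrices $A$ such that $(1+iA)\Conf_k(E)\subset\cV_k$ for every $k$. It contains $\cA$.

\begin{proposition}\label{prop:sharp}
The interior $\mathcal B^\circ$ of $\mathcal B$ is $\cA$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:basic}, $\mathcal B$ is star-shaped about $0$, and hence so is $\mathcal B^\circ$. Therefore
\begin{equation}
\Omega:=\{(1+iA)S\;:\;A\in\mathcal B^\circ,\ S\in GL_n^+(\R)\}
\end{equation}
is a connected open set of complex matrices. For every $k$ and every $a\in\Conf_k(E)$, the function $L\mapsto\vartheta(La)$ is plurisubharmonic on $\Omega$ and bounded by $\pi$.

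These functions are at most $\pi/2$ on a fixed neighborhood of the identity. Indeed, there $La$ lies on the graph of a small matrix $A$, and a logarithmic cutoff as in Lemma \ref{lem:cutoff} gives $F\in\cC$ with $La\subset M_F$ and $\|DF\|\leq2\|A\|$. By the two-constants theorem, for each $L\in\Omega$ there is $c<\pi$ such that $\vartheta(La)<c$ for all $k$ and all $a$.

Let $A\in\mathcal B^\circ$, and let $a_1,a_2,\dots$ be a dense sequence of distinct points of $E$. Taking $L=1+iA$, we find $F_k\in\cC$ with $\Theta(F_k)<c$ and $F_k(a_j)=Aa_j$ for $j\leq k$. By Lemma \ref{lem:compact} the $F_k$ are uniformly Lipschitz, so they converge locally uniformly to $x\mapsto Ax$. Minors of the derivative are weakly continuous under such convergence, as one sees by integrating by parts. Since $\Re H_{DF_k}>0$ everywhere, it follows that $\Re H_A\geq0$.

This holds for every $A$ in the open star-shaped set $\mathcal B^\circ$. Proposition \ref{prop:star}(3), applied to $(1+\varepsilon)A$, shows that $A\in\cA$.
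\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The allowable metrics form an open set. By Theorem \ref{thm:KS} and the inclusion $\Env(\cU_k)\subset\cV_k$, they are accessible in both senses. Conversely, suppose $g=L^*q$ is an interior point in either sense. Then $L'(\Conf_k(E))\subset\cV_k$ for all $k$ and all $L'$ near $L$. The case $k=2$ shows that $L(E)$ contains no nonzero imaginary vector, so $L=(1+iA)S$ with $A$ real and $S\in GL_n(\R)$. Varying $A$ shows that $A\in\mathcal B^\circ=\cA$. Thus $g=S^*g_A$ is allowable.
\end{proof}

\section{The Envelope of the Permuted Extended Tube}\label{sec:envelope}

The map $s\mapsto(1-\sqrt s)/(1+\sqrt s)$ identifies $\Ccut$ with $\Delta$. Its inverse is
\begin{equation}
s(t):=\Big(\frac{1-t}{1+t}\Big)^2 .
\end{equation}
Applying it to the fifteen invariants $q(z_i-z_j)$ gives a holomorphic map
\begin{equation}
\tau=(\tau_{ij}):\cV_6\to\Delta^{15},
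\end{equation}
invariant under translations and $O_n(\C)$. We will find a point of $\overline{\tau(\cV_6)}$ that is separated from $\tau(\cU_6)$ by a polynomial. Indices are taken modulo $6$.

\subsection{A Complex Null Hexagon}

\begin{construction}\label{con:hexagon}
Take an equilateral triangle of side $1$ centered at the origin of a plane in $E$. Let $r:=1/(2\sqrt3)$ be its inradius. Let $\nu_1,\nu_2,\nu_3$ be the outer unit normals of its sides and $\sigma_1,\sigma_2,\sigma_3$ their unit tangents, and put $\nu_{m+3}:=\nu_m$.

Choose $\chi\in C_c^\infty(-\frac12,\frac12)$ with $|\chi'|<1$, and $\psi\in C_c^\infty(-1,1)$ with $|\psi|\leq1$ and $\psi(\pm\frac12)=\pm1$. For $\eta>0$ set
\begin{equation}
F(x):=\sum_{j=1}^3\chi(x\cdot\sigma_j)\,\psi\Big(\frac{x\cdot\nu_j-r}{\eta}\Big)\,\nu_j .
\end{equation}
For small $\eta$ the three terms have disjoint supports, so by Example \ref{ex:rank one} the graph $M_F$ is allowable. It is Euclidean space with a nearly Lorentzian fold along each side of the triangle, and the three folds have different time directions. It contains the six points
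\begin{equation}\label{eq:points}
z_m:=\Big(r+(-1)^m\big(\tfrac\eta2+i\chi(0)\big)\Big)\nu_m .
\end{equation}
\end{construction}

Let $\chi(0)\to\frac12$ and $\eta\to0$. Then $z_m\to3^{-1/2}e^{(-1)^mi\pi/3}\nu_m$. Since $\nu_m\cdot\nu_{m+1}=-\frac12$, we find
\begin{equation}
q(z_m-z_{m+1})\to0,\qquad\sqrt{q(z_m-z_{m+3})}=\eta+2i\chi(0)\to i,
\end{equation}
and $q(z_{m-1}-z_{m+1})\to e^{-(-1)^m2\pi i/3}$. Thus $\overline{\tau(\cV_6)}$ contains the point $t^0$ with coordinates
\begin{equation}\label{eq:t0}
t^0_{m,m+1}=1,\qquad t^0_{m,m+3}=-i,\qquad t^0_{m-1,m+1}=(-1)^m\,i/\sqrt3 .
\end{equation}
The limit is a hexagon with null sides and timelike long diagonals whose short diagonals have non-real squares.

\subsection{Real Null Hexagons}

\begin{lemma}\label{lem:real hexagon}
Let $y_1,\dots,y_6$ be points of a real Minkowski space of any dimension, with $q(y_m-y_{m+1})=0$ and $q(y_m-y_{m+3})=-1$ for all $m$. Suppose that the numbers $a_m:=q(y_{m-1}-y_{m+1})$ differ from $-1$. Then
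\begin{equation}
w_m:=\frac1{1+a_m}+\frac1{1+a_{m+3}}\in[0,1].
\end{equation}
If $w_m=1$ for all $m$, then $a_m>0$ for all $m$.
\end{lemma}
\begin{proof}
By cyclic symmetry it suffices to study $w_2$. Choose coordinates, with time first, in which $y_1=(0,0)$ and $y_4=(1,0)$. Then $y_6=(\alpha,\alpha u)$ and $y_3=(1-\beta,\beta u')$ for real $\alpha,\beta$ and unit spatial vectors $u,u'$. We compute $1+a_5=2\alpha$ and $1+a_2=2\beta$. The equation $q(y_3-y_6)=-1$ reads $\alpha\beta(1+u\cdot u')=\alpha+\beta$. Hence
\begin{equation}
w_2=\frac1{2\alpha}+\frac1{2\beta}=\frac{1+u\cdot u'}2\in[0,1].
\end{equation}

Suppose $w_2=1$, which is equivalent to $a_2a_5=1$. Then $u=u'$, and the null lines $y_1y_6$ and $y_4y_3$ meet at
\begin{equation}
p:=(\tfrac12,\tfrac12u)=y_1+\frac{y_6-y_1}{2\alpha}=y_4+\frac{y_3-y_4}{2\beta}.
\end{equation}
The function $q(y_2-\cdot)$ is affine on null lines. Evaluating it at $p$ along each of the two lines gives
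\begin{equation}
\frac{a_1}{2\alpha}=\Big(1-\frac1{2\beta}\Big)a_3=\frac{a_3}{2\alpha},
\end{equation}
so $a_1=a_3$.

If every $w_m$ equals $1$, we conclude that $a_{m-1}=a_{m+1}$ and $a_ma_{m+3}=1$ for all $m$. So the $a_m$ are nonzero and have a common sign. Now $a_m$ is twice the inner product of the null vectors $y_m-y_{m-1}$ and $y_{m+1}-y_m$, and if it is negative they have the same time orientation. This cannot hold for all $m$, because the six sides sum to zero.
\end{proof}

\subsection{Separation by a Polynomial}

Let $\Gamma\subset\overline\Delta^{15}$ be the set of $t$ such that either some $t_{ij}=-1$, or $s(t_{ij})=q(y_i-y_j)$ for six points $y_i$ of a real Minkowski space of some dimension. The second condition says that the Gram matrix determined by the $s(t_{ij})$ is real and has at most one negative eigenvalue. This is a closed condition, so $\Gamma$ is compact.

\begin{lemma}\label{lem:U hull}
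$\tau(\cU_6)\subset\widehat\Gamma$.
\end{lemma}
\begin{proof}
By symmetry it suffices to treat $z=x+iy\in\cT_6$, where $x,y\in\mathbb M^6$. The points $x+wy$ lie in $\cT_6$ for $\Im w>0$ and in $\mathbb M^6$ for real $w$. So $w\mapsto\tau(x+wy)$ is a bounded holomorphic map on the upper half-plane whose cluster values at real points lie in $\Gamma$. Apply the Phragm\'en--Lindel\"of principle to its compositions with polynomials.
\end{proof}

\begin{proposition}\label{prop:separate}
The point $t^0$ of (\ref{eq:t0}) does not lie in $\widehat\Gamma$.
\end{proposition}
\begin{proof}
Suppose it does. By the Hahn--Banach theorem there is a probability measure $\mu$ on $\Gamma$ with $\int f\,d\mu=f(t^0)$ for all polynomials $f$, and hence for all $f$ holomorphic near $\overline\Delta^{15}$.

The coordinates $t_{m,m+1}$ and $t_{m,m+3}$ have means of modulus $1$, so almost surely they equal $1$ and $-i$ respectively. Write $t_m:=t_{m-1,m+1}$. For $|\lambda|=1$ we have
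\begin{equation}
\mu\{t_m=\lambda\}=\lim_{N\to\infty}\int\Big(\frac{1+\bar\lambda t_m}2\Big)^Nd\mu=\lim_{N\to\infty}\Big(\frac{1+\bar\lambda t^0_m}2\Big)^N=0 .
\end{equation}
So almost surely $t_m\notin\{-1,i,-i\}$ for all $m$. Thus almost every $t$ comes from a hexagon as in Lemma \ref{lem:real hexagon}, with $a_m=s(t_m)$.

Since $1/(1+s(t))=\frac12+t/(1+t^2)$, we have
\begin{equation}
w_m-1=\frac{(t_m+t_{m+3})(1+t_mt_{m+3})}{(1+t_m^2)(1+t_{m+3}^2)} .
\end{equation}
For $0<\varrho<1$, let $f_\varrho$ be the same expression with denominator $(1+\varrho t_m^2)(1+\varrho t_{m+3}^2)$. It is holomorphic near the closed polydisc, and by (\ref{eq:t0}) it vanishes at $t^0$. We have $|1+\xi|\leq2|1+\varrho\xi|$ for $|\xi|\leq1$, so almost surely $|f_\varrho|\leq4|w_m-1|\leq4$. Letting $\varrho\to1$, dominated convergence gives $\int(w_m-1)\,d\mu=0$. As $w_m\leq1$, it follows that $w_m=1$ almost surely, for every $m$.

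By Lemma \ref{lem:real hexagon}, almost surely $s(t_1)>0$, and so $t_1$ is real. But $\int t_1\,d\mu=-i/\sqrt3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Proposition \ref{prop:separate} there is a polynomial $P$ with $|P|\leq\frac12$ on $\widehat\Gamma$ and $|P(t^0)|>1$. Choose a configuration $z^*$ as in (\ref{eq:points}) with $|P(\tau(z^*))|>1$, and set $f:=(P\circ\tau)/P(\tau(z^*))$. Then $f$ is holomorphic on $\cV_6$ and $f(z^*)=1$. By Lemma \ref{lem:U hull}, $|f|\leq\frac12$ on $\cU_6$.

For $k\geq6$, extend $z^*$ to a point of $\cV_k$ by adding further points of the same graph. Define
\begin{equation}
W(z):=\prod_\iota\frac1{1-f(z_{\iota(1)},\dots,z_{\iota(6)})},
\end{equation}
where $\iota$ runs over the injections $\{1,\dots,6\}\to\{1,\dots,k\}$. Any six points of a configuration in $\cU_k$ form a configuration in $\cU_6$. So $W$ is bounded and holomorphic on $\cU_k$. It is invariant under translations and $O_n(\C)\times S_k$, and is therefore a linear Wightman function.

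The reciprocal $1/W$ is holomorphic on $\cV_k$ and vanishes at $z^*$, so $W$ has a pole there. On the envelope of $\cU_k$, the continuation of $W$ times the pullback of $1/W$ is identically $1$. Hence $z^*\notin\Env(\cU_k)$.
\end{proof}

By Corollary \ref{cor:covariant}, no covariant correlator agrees with $W$ at Euclidean configurations. In this sense, holomorphic dependence on allowable metrics is a stronger requirement than the linear Wightman axioms, even when only flat metrics are used.

\appendix
\section{Quoted Results}

\subsection{Holomorphic Discs}

\begin{proposition}[\cite{Vekua}; see also \cite{Glo}]\label{prop:fredholm}
Let $B:\partial\Delta\to GL_n(\C)$ be smooth. Then $v\mapsto\Im(Bv)|_{\partial\Delta}$ is a Fredholm operator $\mathbb A\to C^{1,\alpha}(\partial\Delta,\R^n)$. For $B=1$ it is surjective, and its kernel consists of the real constants.
\end{proposition}

\begin{proposition}[\cite{MS} Appendix B.4]\label{prop:elliptic}
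Let $Y\subset\C^N$ be a closed smooth totally real submanifold of dimension $N$, and let $\Sigma$ be a Riemann surface with boundary. Consider a sequence of holomorphic maps $(\Sigma,\partial\Sigma)\to(\C^N,Y)$ of class $C^1$ which is locally uniformly bounded together with its first derivatives. Then the maps are smooth, and a subsequence converges with all derivatives on compact subsets of $\Sigma$, boundary included.
\end{proposition}

\begin{proposition}[\cite{Pol}; see also \cite{LS}]\label{prop:poletsky}
Let $K$ be a compact subset of an open ball $B\subset\C^N$, and let $p\in\widehat K$. For every neighborhood $U$ of $K$ and every $\varepsilon>0$ there is a map $f:\overline\Delta\to B$, holomorphic near $\overline\Delta$, with $f(0)=p$ and $\omega_0\{u\in\partial\Delta:f(u)\in U\}>1-\varepsilon$.
\end{proposition}

\subsection{Polynomials and Invariants}

\begin{proposition}[Hilbert--Mumford, \cite{Kempf}]\label{prop:HM}
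Let a complex reductive group $G$ act linearly on $X$. If all invariant polynomials agree at $z$ and $z'$, then there is an algebraic homomorphism $\lambda:\C^*\to G$ such that $\lim_{t\to0}\lambda(t)z$ exists and lies in $\overline{Gz'}$.
\end{proposition}

\begin{proposition}[\cite{JKS}]\label{prop:loj}
Let $s=(s_1,\dots,s_m)$ be polynomials on $\C^N$ with nonempty common zero set $Z$. There are $c>0$ and an exponent $N_0$, the latter depending only on $N$, $m$ and the degrees, such that
\begin{equation}
|s(z)|\geq c\,\Big(\frac{\operatorname{dist}(z,Z)}{1+|z|^2}\Big)^{N_0}\qquad\text{for all }z\in\C^N .
\end{equation}
\end{proposition}

\begin{proposition}[\cite{Skoda}]\label{prop:skoda}
Let $V\subset\C^N$ be pseudoconvex, let $\psi$ be plurisubharmonic on $V$, and let $s=(s_1,\dots,s_m)$ be holomorphic on $V$. Put $\ell:=\min(N,m-1)$. If $\int_V|s|^{-4\ell-2}e^{-\psi}<\infty$, then there are holomorphic functions $f_j$ on $V$ with $\sum_js_jf_j=1$ and $\int_V|f_j|^2|s|^{-4\ell}e^{-\psi}<\infty$.
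\end{proposition}

\end{document}
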